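\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{ques}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A linear Chv\'atal--Erd\H{o}s-type theorem for Hamiltonian $H$-linked digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For a digraph $D$, let $\kappa(D)$ be its strong connectivity, let $\alpha_1(D)$ be the largest size of a vertex set containing no directed cycle, and let $\alpha_2(D)\geq\alpha_1(D)$ be the largest size of a vertex set containing no directed $2$-cycle. Given a digraph $H$, we call $D$ Hamiltonian $H$-linked if every injection of $V(H)$ into $V(D)$ extends to a spanning subdivision of $H$.

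We prove that if $H$ has $k$ arcs and no isolated vertex, then every digraph $D$ with $\kappa(D)\geq10^{18}\max\{\alpha_1(D),k\}$ is Hamiltonian $H$-linked. This is best possible apart from the constant. In particular, $\kappa(D)\geq10^{18}\alpha_2(D)$ forces a Hamiltonian cycle. This gives the linear bound suggested by Jackson in 1987, and proves the Jackson--Ordaz conjecture on Hamiltonian cycles up to a constant factor. The best earlier bound, due to Li and Ning, was $O(a(\log a)^4/(\log\log a)^2)$, where $a=\alpha_2(D)$.
\end{abstract}

\section{Introduction}
Let $H$ be a digraph, possibly with loops. An \emph{$H$-subdivision} in a digraph $D$ consists of an injective map $f:V(H)\rightarrow V(D)$ together with a directed path from $f(u)$ to $f(v)$ for each arc $uv$ of $H$ (a directed cycle through $f(u)$ if $u=v$). The interiors of these paths must be pairwise disjoint and must avoid $f(V(H))$. We call $D$ \emph{$H$-linked} if every injective map $f$ extends to an $H$-subdivision, and \emph{Hamiltonian $H$-linked} if this subdivision can always be chosen to cover $V(D)$. For a single loop $H$, the latter property says that $D$ has a Hamiltonian cycle.

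\smallskip

Chv\'atal and Erd\H{o}s \cite{CE} proved in 1972 that a graph of order at least three is Hamiltonian if its connectivity is at least its independence number. A digraph $D$ is \emph{$k$-strong} if it has more than $k$ vertices and stays strongly connected after the deletion of any set of fewer than $k$ vertices. The largest such $k$ is denoted by $\kappa(D)$. The independence number has three standard directed versions (see \cite{JO}). We write $\alpha_0(D)$, $\alpha_1(D)$ and $\alpha_2(D)$ for the largest size of a vertex set that contains no arc, no directed cycle and no directed $2$-cycle, respectively. Thus $\alpha_0(D)\leq\alpha_1(D)\leq\alpha_2(D)$. Let $f_i(a)$ be the least $k$, if there is one, such that every $k$-strong digraph $D$ with $\alpha_i(D)\leq a$ is Hamiltonian.

\smallskip

In 1987, Jackson \cite{Jackson} proved that $f_2(a)\leq2^a(a+2)!$. K\"uhn and Osthus \cite{KO} remarked that even a polynomial bound would be of interest. Recently, Ai and Shi \cite{AS} proved that $f_2(a)\leq12000a^2$, and Li and Ning \cite{LN} proved that
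$$f_2(a)=O\left(\frac{a(\log a)^4}{(\log\log a)^2}\right).$$

In this paper we determine the order of magnitude of $f_2$. Our proof needs only a bound on the smaller parameter $\alpha_1$.
\begin{theorem}\label{main1}
Every digraph $D$ with $\kappa(D)\geq10^{18}\alpha_1(D)$ has a Hamiltonian cycle.
\end{theorem}
Theorem \ref{main1} is the case of a single loop in the following result.
\begin{theorem}\label{main2}
Let $H$ be a digraph with $k\geq1$ arcs and no isolated vertex. Every digraph $D$ with $\kappa(D)\geq10^{18}\max\{\alpha_1(D),k\}$ is Hamiltonian $H$-linked.
\end{theorem}

Cheng, Wang and Yan \cite{CWY} proved that a large digraph of order $n$ with minimum in- and out-degree at least $n/2+k$ is Hamiltonian $H$-linked, even with prescribed path lengths. Following the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, they use a connecting lemma to build an $H$-subdivision that carries absorbers. They then cover the other vertices by paths and absorb these paths. We follow the same plan. Our digraphs may be sparse and may have long distances, so the connecting and covering steps need different proofs. These are outlined in Subsection 2.2.

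The next remarks concern the hypothesis and the conclusion of Theorem \ref{main2}.

\smallskip

\noindent\emph{Remark $1$.} The dependence on $\alpha_1(D)$ must be at least linear. For $a\geq2$, replace each edge of $K_{a-1,a}$ by a $2$-cycle. The resulting digraph has $\kappa=a-1$ and $\alpha_1=\alpha_2=a$, and it is not Hamiltonian.

\medskip

$2$. The dependence on $k$ must be at least linear. For $k\geq2$, let $D$ be the union of two large complete digraphs with exactly $2k-2$ common vertices. Then $\kappa(D)=2k-2$ and $\alpha_1(D)=2$. Let $H$ consist of $k$ disjoint arcs. Map the ends of $k-1$ of them onto the common vertices, and map the ends of the last one to different sides. This map does not extend to an $H$-subdivision.

\medskip

$3$. In contrast with \cite{CWY}, arbitrary path lengths cannot be prescribed. Take $2a$ disjoint complete digraphs of the same large order in a row, and join consecutive ones by all possible arcs. Then $\alpha_1=a$ and $\kappa$ is as large as we please, but every path from the first complete digraph to the last has length at least $2a-1$.

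\smallskip

The following conjecture is due to Jackson and Ordaz \cite{JO}; see also \cite{KO}.
\begin{conjecture}\label{conj}
Every digraph $D$ with $\kappa(D)\geq\alpha_2(D)+1$ has a Hamiltonian cycle.
\end{conjecture}
Earlier, Jackson \cite[Problem 4.1]{Jackson} had asked for better bounds on $f_2$, and had raised the following possibility.
\begin{ques}\label{ques}
Is $f_2(a)$ bounded by a linear function of $a$?
\end{ques}
Theorem \ref{main1} answers Question \ref{ques} affirmatively. It also proves Conjecture \ref{conj} up to a constant factor, though not in its exact form. With Remark 1 we obtain the following.
\begin{corollary}
For every $a\geq1$, we have $a\leq f_2(a)\leq f_1(a)\leq10^{18}a$.
\end{corollary}
The bound on $f_1$ applies to many digraphs about which bounds on $f_2$ say nothing. For example, every oriented graph of order $n$ has $\alpha_2=n$, whereas almost every tournament has $\alpha_1=O(\log n)$.

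Taking $H$ to be a set of disjoint arcs, a directed cycle, or a set of disjoint loops gives three further consequences of Theorem \ref{main2}.
\begin{corollary}\label{cor}
Let $D$ be a digraph with $\kappa(D)\geq10^{18}\max\{\alpha_1(D),k\}$, and let $x_1,\ldots,x_k$, $y_1,\ldots,y_k$ be distinct vertices. Then $D$ contains each of the following.\\
$(i)$ Disjoint paths $P_1,\ldots,P_k$ covering $V(D)$, where $P_i$ goes from $x_i$ to $y_i$.\\
$(ii)$ A Hamiltonian cycle that meets $x_1,\ldots,x_k$ in this order.\\
$(iii)$ Disjoint cycles $C_1,\ldots,C_k$ covering $V(D)$, where $C_i$ contains $x_i$.
\end{corollary}
Ai and Shi \cite{AS} proved (i) for undirected graphs $G$ with $\kappa(G)\geq6000(\alpha(G)+k)$. Corollary \ref{cor} extends their theorem to digraphs, with a larger constant. For digraphs, some hypothesis besides connectivity is needed even if the paths are not required to cover $V(D)$: Thomassen \cite{Thomassen} constructed digraphs of arbitrarily large connectivity that are not $2$-linked.

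\medskip

\noindent\textbf{Organization.} Section 2 contains the notation and an outline of the proof, including the origins of the ideas we use. Theorem \ref{main2} is proved in Section 3. Subsections 3.1, 3.2 and 3.3 establish the Connecting Lemma, the Absorbing Lemma and the Path-Covering Lemma, and Subsection 3.4 combines them. Section 4 discusses what remains open.

\section{Preparations for Theorem \ref{main2}}
\subsection{Definitions and notations}
All digraphs are finite. Apart from the digraphs that are being subdivided, they have no loops or parallel arcs, but they may have $2$-cycles. Paths, walks and cycles are directed, a path may consist of one vertex, and \emph{disjoint} means vertex-disjoint. We write $[t]=\{1,\ldots,t\}$, and a \emph{$t$-set} is a set of size $t$.

Let $D=(V,A)$ be a digraph. The out- and in-neighbourhoods of a vertex $v$ are $N^+(v)$ and $N^-(v)$, their sizes are $d^+(v)$ and $d^-(v)$, and $\delta^+(D)$ is the minimum out-degree. For $X\subseteq V$, let $N^{\pm}(X)=\bigcup_{v\in X}N^{\pm}(v)$, let $D[X]$ be the subdigraph induced by $X$, and let $D-X=D[V\setminus X]$. We call $X$ \emph{acyclic} if $D[X]$ has no cycle. Passing to an induced subdigraph does not increase $\alpha_1$.

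An arc $vv'$ \emph{absorbs} a pair $(y,z)$ if $vy,zv'\in A$. In this case a path from $y$ to $z$ can be inserted between $v$ and $v'$. This is the middle arc of the absorber used in \cite{CWY}.

\begin{definition}
A set $W\subseteq V$ is \emph{$m$-robust} if $D[W]$ is $m$-strong and every vertex of $D$ has at least $m$ out-neighbours and at least $m$ in-neighbours in $W$.
\end{definition}
Removing $j<m$ vertices from an $m$-robust set leaves an $(m-j)$-robust set.

\begin{definition}
Two disjoint sets $S,T\subseteq V$ form a \emph{dominating pair} $(S,T)$ of $D$ if every acyclic set $I\subseteq V\setminus(S\cup T)$ satisfies
$$|N^-(I)\cap S|\geq|I|\quad\mbox{and}\quad|N^+(I)\cap T|\geq|I|.$$
\end{definition}
Such a pair is also a dominating pair of every induced subdigraph containing $S\cup T$.

\begin{definition}
Let $S$ and $T$ be disjoint sets of equal size. An \emph{$(S,T)$-superconcentrator} is an acyclic digraph $Q$ containing $S\cup T$ with the following properties. No arc of $Q$ enters a vertex of $S$ or leaves a vertex of $T$. For all $S'\subseteq S$ and $T'\subseteq T$, there are $\min\{|S'|,|T'|\}$ disjoint paths from $S'$ to $T'$ in $Q$.
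\end{definition}
A subdivision of an $(S,T)$-superconcentrator is again an $(S,T)$-superconcentrator.

Finally, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the standard inner product and the Euclidean norm on $\mathbb{R}^V$, and $\mathbf{1}_X$ is the indicator vector of $X\subseteq V$.

\subsection{Overview of the proof of Theorem \ref{main2}}
Let $a=\max\{\alpha_1(D),k\}$. The proof has three steps.

\smallskip

\textbf{Step 1. Connecting Lemma.} We show that connectivity $O(a)$ makes $D$ $H$-linked (Lemma \ref{connecting}). First we split $V(D)$ at random into five robust sets. This adapts to $\alpha_1$ the exposure argument of Li and Ning \cite{LN}, who encode a separation by a word in three letters, and a degree estimate used in \cite{AS,LN}.

The main new ingredient is the Fan Lemma (Lemma \ref{fan}). From a bound on the out-degree alone, it finds $k$ vertices that each reach most of a common set of $O(k)$ vertices, along paths that seldom meet. Its proof runs a random walk until the expected number of intersections of two independent copies passes a threshold. At that moment the first step has little influence on the rest of the walk. This is in the spirit of the entropy criterion for random walks on groups \cite{KV} and of moment estimates for intersections of Markov chains \cite{LPS}, though we use no result from those papers. We then join two fans back to back and route each path through an intermediate vertex, as in Valiant's two-phase routing \cite{Valiant2}.

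\smallskip

\textbf{Step 2. Absorbing Lemma.} We choose a dominating pair $(S,T)$ of $a$-sets. One application of the Connecting Lemma gives an $H$-subdivision $H'$ carrying $a$ absorbing arcs, an $(S,T)$-superconcentrator $Q$, and paths that join $S$ and $T$ to the absorbed pairs (Lemma \ref{absorbing}). Embedding a routing network in a digraph has a precedent in the work of K\"uhn, Lapinskas, Osthus and Patel \cite{KLOP}, who used sorting networks in tournaments.

\smallskip

\textbf{Step 3. Path-Covering Lemma.} We cover $Q$ and all unused vertices by exactly $a$ paths from $S$ to $T$ (Lemma \ref{covering}). As in Fulkerson's proof of Dilworth's theorem \cite{Fulkerson}, this is a bipartite matching problem once the vertices are ordered. The superconcentrator and the dominating pair together give Hall's condition. The resulting paths close up into cycles, and $H'$ absorbs these cycles.

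\section{Proof of Theorem \ref{main2}}
\subsection{Connecting}
Besides the theorems of Menger and Hall, we use the following standard tools.
\begin{lemma}\label{prob}\cite{JLR}
$(i)$ Chernoff's inequality: if $X$ is a binomial random variable with mean $\mu$, then $\mathbb{P}(X\leq\mu/2)\leq e^{-\mu/8}$.

\noindent$(ii)$ Markov's inequality: if $X$ is a non-negative random variable and $t>0$, then $\mathbb{P}(X\geq t)\leq\mathbb{E}X/t$.
\end{lemma}
\begin{theorem}[Haxell \cite{Haxell}]\label{haxell}
Let $G$ be a graph of maximum degree at most $\Delta$, where $\Delta\geq1$. If $V(G)$ is partitioned into classes of size at least $2\Delta$, then $G$ has an independent set that meets every class.
\end{theorem}
The next fact is the well-known directed form of the Caro--Wei bound.
\begin{fact}\label{carowei}
For every digraph $D$ and $\sigma\in\{+,-\}$, we have $\sum_{v\in V(D)}\frac{1}{d^\sigma(v)+1}\leq\alpha_1(D)$.
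\end{fact}
\begin{proof}
Order $V(D)$ uniformly at random. The vertices $v$ that precede all of $N^\sigma(v)$ form an acyclic set, and its expected size is the given sum.
\end{proof}

\begin{lemma}\label{partition}
Let $m$ be a positive integer, and let $D=(V,A)$ satisfy $\alpha_1(D)\leq m$ and $\kappa(D)\geq10^5m$. Then $V$ can be partitioned into five $m$-robust sets.
\end{lemma}
\begin{proof}
Let $K=10^5m$. Put each vertex into one of five classes, independently and uniformly at random. It suffices to prove that a given class $W$ is $m$-robust with probability at least $9/10$.

All in- and out-degrees in $D$ are at least $K$, and $(x+1)e^{-x/40}$ is decreasing for $x\geq K$. By Lemma \ref{prob}(i) and Fact \ref{carowei}, the probability that some vertex has at most $K/10$ out-neighbours or at most $K/10$ in-neighbours in $W$ is at most
\begin{equation}\label{degrees}
\sum_{\sigma\in\{+,-\}}\sum_{v\in V}e^{-d^\sigma(v)/40}\leq2m(K+1)e^{-K/40}<\frac1{20}.
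\end{equation}

Fix an ordering of $V$. For each word $\omega\in\{\mathrm{L},\mathrm{R},\mathrm{U}\}^{2m}$ we define an \emph{exploration}. Start with $E=F=\emptyset$. As long as $\omega$ has an unread letter and there is a vertex $v\notin E$ such that $F\cup\{v\}$ is acyclic, take the first such $v$, add it to $E$, and reveal whether $v\in W$. If $v\in W$, label $v$ with the next letter of $\omega$, and add $v$ to $F$ unless this letter is $\mathrm{U}$. The set $F$ is always acyclic, so $|F|\leq m$.

Call the exploration \emph{complete} if, when it stops, every $v\notin E$ lies on a cycle of $D[F\cup\{v\}]$. In that case let $\phi(v)$ be the first vertex of $F$ lying on such a cycle. Partition $V\setminus E$ into $L^*$ and $R^*$ according to whether $\phi(v)$ has label $\mathrm{L}$ or $\mathrm{R}$. We call $\omega$ \emph{bad} if one of the following holds:

(a) $|E|>K/2$;

(b) $|E|\leq K/2$, the exploration is complete, $|L^*|,|R^*|\geq K/20$, and $D[W]$ does not contain $m$ disjoint arcs from $L^*$ to $R^*$.

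\begin{claim}\label{badword}
Each word is bad with probability at most $2e^{-25m}$.
\end{claim}
\begin{proof}
Each revealed vertex lies in $W$ with probability $1/5$, independently of what was revealed before. If (a) holds, then fewer than $2m$ of the first $K/2$ revealed vertices lie in $W$. By Lemma \ref{prob}(i), this has probability at most $e^{-K/80}$.

For (b), condition on the outcome of a complete exploration with $|E|\leq K/2$ and $|L^*|,|R^*|\geq K/20$. This fixes $E$, $L^*$ and $R^*$, and it reveals nothing about $W\setminus E$. The digraph $D-E$ is $K/2$-strong. After deleting the ends of fewer than $K/20$ arcs from $L^*$ to $R^*$, it is still strongly connected and still meets both $L^*$ and $R^*$. Hence we can greedily fix $K/20$ disjoint arcs from $L^*$ to $R^*$. The number of them lying in $D[W]$ is binomial with mean $K/500=200m$. It is therefore less than $m$ with probability at most $e^{-25m}$.
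\end{proof}

There are $9^m$ words, and $9^m\cdot2e^{-25m}<1/20$. By (\ref{degrees}) and Claim \ref{badword}, with probability at least $9/10$ no word is bad and every vertex has more than $K/10$ out-neighbours and more than $K/10$ in-neighbours in $W$. We show that $D[W]$ is then $m$-strong.

Suppose not. Then there is a partition $W=L\cup U\cup R$ with $L,R\neq\emptyset$ and $|U|<m$ such that no arc goes from $L$ to $R$. Considering the out-neighbours of a vertex of $L$ and the in-neighbours of a vertex of $R$, we get $|L|,|R|\geq K/10-m$.

Run the exploration, labelling each revealed vertex of $W$ by the part that contains it. At most $m$ labels are $\mathrm{L}$ or $\mathrm{R}$, and at most $m-1$ are $\mathrm{U}$. So this is the exploration of some word $\omega$, and it is complete because $\omega$ is not exhausted. Let $v\in(L\cup R)\setminus E$. Then $v$ and $\phi(v)$ lie on a common cycle of $D[L\cup R]$, and such a cycle cannot meet both $L$ and $R$. Consequently,
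$$L\setminus E\subseteq L^*\quad\mbox{and}\quad R\setminus E\subseteq R^*.$$
Since $(L\cup R)\cap E=F$, it follows that $|L^*|,|R^*|\geq K/10-2m\geq K/20$. As $\omega$ is not bad, $D[W]$ contains $m$ disjoint arcs from $L^*$ to $R^*$. One of them avoids $U$, and so it goes from $L$ to $R$, a contradiction.
\end{proof}

A robust set can be used to join two given sets, but with no control over the pairing.
\begin{fact}\label{menger}
Let $W$ be an $m$-robust set in $D$, and let $X,Y\subseteq V(D)\setminus W$ be disjoint $\ell$-sets with $\ell\leq m$. Then there are $\ell$ disjoint paths from $X$ to $Y$ whose interiors lie in $W$.
\end{fact}
\begin{proof}
Choose distinct out-neighbours in $W$ for the vertices of $X$, forming a set $X'$. Choose distinct in-neighbours in $W$ for the vertices of $Y$, forming a set $Y'$. By Menger's theorem, $D[W]$ contains $\ell$ disjoint paths from $X'$ to $Y'$, some of which may be single vertices. Extend them to $X$ and $Y$.
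\end{proof}

The next lemma will give us control over the pairing. It assumes nothing about $\kappa(D)$ or $\alpha_1(D)$.
\begin{lemma}[Fan Lemma]\label{fan}
Let $r\geq k\geq1$ be integers, and let $D=(V,A)$ be a digraph with $\delta^+(D)\geq2\cdot10^7r$. Then there are a $k$-set $X\subseteq V$, an $r$-set $Y\subseteq V$ and families of paths $\mathcal{P}_x$ $(x\in X)$ such that the following hold for every $x\in X$.\\
$(i)$ $\mathcal{P}_x$ consists of at least $3r/4$ paths from $x$ to distinct vertices of $Y$.\\
$(ii)$ There are at most $10kr$ pairs $(P,P')$ such that $P\in\mathcal{P}_x$, $P'\in\bigcup_{x'\in X\setminus\{x\}}\mathcal{P}_{x'}$ and $V(P)\cap V(P')\neq\emptyset$.
\end{lemma}
\begin{proof}
Set
$$d=10^7r,\qquad\lambda=1000,\qquad\rho=\frac{\lambda}{\sqrt d},\qquad\theta=\frac{2\lambda+1}{d}.$$
We define non-negative vectors $g^t_v\in\mathbb{R}^V$ for $t\geq0$, and $d$-sets $B^t_v\subseteq N^+(v)$ for $t\geq1$, by induction on $t$. Let $g^0_v=0$ for all $v\in V$. Given $t\geq1$ and $v\in V$, choose a $2d$-set $B\subseteq N^+(v)$ and put $b=\frac1{2d}\sum_{y\in B}g^{t-1}_y$. Let $B^t_v$ consist of $d$ vertices of $B$ at which $b$ is smallest, and define
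\begin{equation}\label{recursion}
g^t_v=\frac1d\mathbf{1}_{B^t_v}+\frac1d\sum_{y\in B^t_v}g^{t-1}_y.
\end{equation}
Call a walk $Q=u_0u_1\cdots u_\ell$ \emph{$t$-admissible} if $1\leq\ell\leq t$ and $u_i\in B^{t-i+1}_{u_{i-1}}$ for all $i\in[\ell]$. Its \emph{weight} is $w(Q)=d^{-\ell}$. By (\ref{recursion}) and induction, $g^t_v(u)$ is the total weight of the $t$-admissible walks from $v$ to $u$. In other words, it is the expected number of visits to $u$, after the start, of a random admissible walk of length $t$ from $v$.

The coordinates of $g^t_v$ sum to $t$, so $\|g^t_v\|\geq t/\sqrt{|V|}$. Hence there is a largest integer $\tau\geq0$ such that
\begin{equation}\label{norm}
\|g^t_v\|\leq\rho\quad\mbox{for all }v\in V\mbox{ and }0\leq t\leq\tau.
\end{equation}

\begin{claim}\label{pointwise}
For all $u,v\in V$ and $0\leq t\leq\tau$, we have $g^t_v(u)\leq\theta$.
\end{claim}
\begin{proof}
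We use induction on $t$, the case $t=0$ being trivial. If $u\notin B^t_v$, then $g^t_v(u)$ is an average of numbers $g^{t-1}_y(u)\leq\theta$. Suppose that $u\in B^t_v$, and let $b$ be the vector used to define $B^t_v$. At least $d$ coordinates of $b$ are at least $b(u)$, and $\|b\|\leq\rho$ by (\ref{norm}). Thus $b(u)\leq\rho/\sqrt d=\lambda/d$. Now (\ref{recursion}) gives $g^t_v(u)\leq1/d+2b(u)\leq\theta$.
\end{proof}

From now on we write $g_x=g^\tau_x$.
\begin{claim}\label{parallel}
There are a $2k$-set $X_0\subseteq V$ and a vector $h\in[0,\theta]^V$ such that $\|h\|\geq(\lambda-1)/\sqrt d$ and $\|g_x-h\|^2\leq4\lambda/d$ for all $x\in X_0$.
\end{claim}
\begin{proof}
By the choice of $\tau$, some vertex $v$ satisfies $\|g^{\tau+1}_v\|>\rho$. Let $B=B^{\tau+1}_v$ and $h=\frac1d\sum_{x\in B}g_x$. Then $h\in[0,\theta]^V$ by Claim \ref{pointwise}. By (\ref{recursion}) we have $\|g^{\tau+1}_v-h\|=1/\sqrt d$, and so $\|h\|\geq(\lambda-1)/\sqrt d$. Therefore
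$$\frac1d\sum_{x\in B}\|g_x-h\|^2=\frac1d\sum_{x\in B}\|g_x\|^2-\|h\|^2\leq\frac{\lambda^2-(\lambda-1)^2}{d}<\frac{2\lambda}{d}.$$
Hence at least $d/2\geq2k$ vertices $x\in B$ satisfy $\|g_x-h\|^2\leq4\lambda/d$.
\end{proof}

Define a probability distribution $\nu$ on $V$ by $\nu(y)=h(y)^2/\|h\|^2$. Then
\begin{equation}\label{atom}
\nu(y)\leq\frac{(2\lambda+1)^2}{(\lambda-1)^2d}\leq\frac5d\quad\mbox{for all }y\in V.
\end{equation}
For $x\in X_0$, call $y$ \emph{good for $x$} if $g_x(y)\geq h(y)/2>0$. Every other vertex $y$ satisfies $h(y)^2\leq4(h(y)-g_x(y))^2$, so
\begin{equation}\label{good}
\nu(\{y:y\mbox{ is not good for }x\})\leq\frac{4\|g_x-h\|^2}{\|h\|^2}\leq\frac{16\lambda}{(\lambda-1)^2}<0.017.
\end{equation}

Perform the following experiment independently for each $j\in[r]$. Choose a vertex $y_j$ according to $\nu$. For each $x\in X_0$ for which $y_j$ is good, choose a $\tau$-admissible walk $Q_{x,j}$ from $x$ to $y_j$, taking each such walk $Q$ with probability $w(Q)/g_x(y_j)$. If $y_j$ is not good for $x$, let $Q_{x,j}$ be empty.

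\begin{claim}\label{load}
For all $x\in X_0$, $j\in[r]$ and $u\in V$, the probability that $Q_{x,j}$ visits $u$ after its start is at most $3g_x(u)$.
\end{claim}
\begin{proof}
Let $Q$ be a $\tau$-admissible walk from $x$, and let $y(Q)$ be its last vertex. If $y(Q)$ is not good for $x$, then $Q$ is never chosen. Otherwise
$$\mathbb{P}(Q_{x,j}=Q)=\frac{h(y(Q))^2}{\|h\|^2}\cdot\frac{w(Q)}{g_x(y(Q))}\leq\frac{2w(Q)h(y(Q))}{\|h\|^2}.$$
Suppose that $Q$ is at $u$ after $i\geq1$ steps. Then $Q$ consists of a $\tau$-admissible walk of length $i$ from $x$ to $u$, followed either by nothing or by a $(\tau-i)$-admissible walk from $u$. Weights multiply under concatenation. Hence the sum of $w(Q)h(y(Q))$ over all $Q$ that visit $u$ after the start is at most
$$g_x(u)\Big(h(u)+\max_{0\leq t\leq\tau}\langle g^t_u,h\rangle\Big)\leq g_x(u)\big(\theta+\rho\|h\|\big),$$
by (\ref{norm}) and the Cauchy--Schwarz inequality. The required probability is thus at most
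$$2g_x(u)\left(\frac{\theta}{\|h\|^2}+\frac{\rho}{\|h\|}\right)\leq2g_x(u)\left(\frac{2\lambda+1}{(\lambda-1)^2}+\frac{\lambda}{\lambda-1}\right)\leq3g_x(u).\qedhere$$
\end{proof}

Let $x,x'\in X_0$ be distinct, and let $j\neq j'$. The walks $Q_{x,j}$ and $Q_{x',j'}$ are independent. If they meet, then either both visit some vertex after their starts, or one of them visits the start of the other. By Claims \ref{pointwise} and \ref{load} and by (\ref{norm}), they meet with probability at most
$$9\langle g_x,g_{x'}\rangle+3g_x(x')+3g_{x'}(x)\leq9\rho^2+6\theta\leq\frac{10^7}{d}=\frac1r.$$
For $x\in X_0$, let $Z_x$ count the triples $(j,x',j')$ with $x'\in X_0\setminus\{x\}$ for which $Q_{x,j}$ and $Q_{x',j'}$ meet. Treating $j=j'$ and $j\neq j'$ separately, we get $\mathbb{E}Z_x\leq2k(r+r^2/r)=4kr$. So $\mathbb{P}(Z_x>10kr)\leq2/5$.

Call an index $j$ \emph{lost for $x$} if $y_j$ is not good for $x$, or if $y_j=y_i$ for some $i<j$. By (\ref{atom}) and (\ref{good}), this has probability at most $0.017+5r/d\leq1/50$. So more than $r/4$ indices are lost for $x$ with probability at most $2/25$.

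Since $2/5+2/25<1/2$ and $|X_0|=2k$, there is an outcome with a $k$-set $X\subseteq X_0$ such that every $x\in X$ has $Z_x\leq10kr$ and has at most $r/4$ lost indices. Let $Y$ be an $r$-set containing $y_1,\ldots,y_r$. For each $x\in X$ and each $j$ that is not lost for $x$, put into $\mathcal{P}_x$ one path from $x$ to $y_j$ contained in the walk $Q_{x,j}$. Then (i) and (ii) hold.
\end{proof}

\begin{lemma}[Connecting Lemma]\label{connecting}
Let $H$ be a digraph with $k\geq1$ arcs and no isolated vertex. Every digraph $D$ with $\kappa(D)\geq10^{16}\max\{\alpha_1(D),k\}$ is $H$-linked.
\end{lemma}
\begin{proof}
Let $f:V(H)\rightarrow V(D)$ be injective. For the $i$th arc $uv$ of $H$, choose $p_i\in N^+(f(u))$ and $q_i\in N^-(f(v))$, so that these $2k$ vertices are distinct and lie outside $f(V(H))$. Let $Z$ consist of these vertices and $f(V(H))$, so that $|Z|\leq4k$. It suffices to find disjoint paths from $p_i$ to $q_i$, for $i\in[k]$, whose interiors avoid $Z$.

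Apply Lemma \ref{partition} with $m=3\cdot10^{10}\max\{\alpha_1(D),k\}$, and remove $Z$ from the five parts. We obtain disjoint $(2\cdot10^{10}k)$-robust sets $V_1,\ldots,V_5$ that avoid $Z$. Let $r=1000k$. Apply Lemma \ref{fan} to $D[V_2]$ to obtain $X$, $Y$ and $\mathcal{P}_x$ $(x\in X)$. Apply it also to $D[V_4]$ with all arcs reversed. This gives a $k$-set $X'\subseteq V_4$, an $r$-set $Y'\subseteq V_4$ and, for each $x'\in X'$, a family $\mathcal{P}'_{x'}$ of paths in $D[V_4]$ from $Y'$ to $x'$.

By Fact \ref{menger}, we can label the vertices of $X$, $Y$, $Y'$ and $X'$ so that there are

$\bullet$ disjoint paths from $p_i$ to $x_i\in X$ $(i\in[k])$ with interiors in $V_1$;

$\bullet$ disjoint paths from $y_j\in Y$ to $y'_j\in Y'$ $(j\in[r])$ with interiors in $V_3$;

$\bullet$ disjoint paths from $x'_i\in X'$ to $q_i$ $(i\in[k])$ with interiors in $V_5$.

\noindent Let $J_i$ be the set of $j\in[r]$ for which $\mathcal{P}_{x_i}$ has a path ending at $y_j$ and $\mathcal{P}'_{x'_i}$ has a path starting at $y'_j$. By Lemma \ref{fan}(i), $|J_i|\geq r/2$. For each $j\in J_i$, concatenating the five corresponding paths gives a path
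$$R_{i,j}=p_i\cdots x_i\cdots y_j\cdots y'_j\cdots x'_i\cdots q_i.$$

Define a graph $G$ with vertex classes $\{i\}\times J_i$ $(i\in[k])$ by joining $(i,j)$ and $(i',j')$ when $i\neq i'$ and $R_{i,j}$ meets $R_{i',j'}$. Two such paths must meet in $V_2$ or in $V_4$. Indeed, they are disjoint in $Z\cup V_1\cup V_5$, and if they meet in $V_3$, then $j=j'$ and both contain $y_j$. By Lemma \ref{fan}(ii), each class is therefore incident with at most $20kr$ edges of $G$. So each class has at most $r/4$ vertices of degree greater than $80k$.

Delete all these vertices. Every class keeps at least $r/4=250k$ vertices, and the maximum degree is now at most $80k$. By Theorem \ref{haxell}, there is an independent set $\{(i,j_i):i\in[k]\}$. The paths $R_{i,j_i}$ are as required.
\end{proof}

\subsection{Absorbing}
Valiant \cite{Valiant1} proved that superconcentrators of linear size exist. We use Pippenger's bound.
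\begin{theorem}[Pippenger \cite{Pippenger}]\label{pippenger}
For any two disjoint $a$-sets $S$ and $T$, there is an $(S,T)$-superconcentrator with at most $42a$ arcs.
\end{theorem}
The bound in \cite{Pippenger} is $40a$. The extra $2a$ arcs allow us to attach a new vertex to each input and output, so that our conventions on $S$ and $T$ are certainly met.

The following fact is a directed version of Berge's observation \cite{Berge} that an independent set can be matched into any maximum independent set disjoint from it.
\begin{fact}\label{dominating}
Every digraph $D$ with $\alpha_1(D)\leq a$ and at least $2a$ vertices has a dominating pair $(S,T)$ with $|S|=|T|=a$.
\end{fact}
\begin{proof}
Let $S$ be an $a$-set containing a maximum acyclic set $S_0$ of $D$. Let $T$ be an $a$-set in $D-S$ containing a maximum acyclic set $T_0$ of $D-S$. Let $I\subseteq V(D)\setminus(S\cup T)$ be acyclic. No arc goes from $S_0\setminus N^-(I)$ to $I$, so the union of these two sets is acyclic. The maximality of $S_0$ gives $|S_0\cap N^-(I)|\geq|I|$. Likewise, $I\cup(T_0\setminus N^+(I))$ is an acyclic set of $D-S$, and so $|T_0\cap N^+(I)|\geq|I|$.
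\end{proof}

\begin{lemma}[Absorbing Lemma]\label{absorbing}
Let $H$ and $D$ be as in Theorem \ref{main2}, let $a=\max\{\alpha_1(D),k\}$, and let $f:V(H)\rightarrow V(D)$ be injective. Then $D-f(V(H))$ has a dominating pair $(S,T)$, where $S=\{s_1,\ldots,s_a\}$ and $T=\{t_1,\ldots,t_a\}$, and $D$ contains

$\bullet$ an $H$-subdivision $H'$ extending $f$,

$\bullet$ an $(S,T)$-superconcentrator $Q$, and

$\bullet$ paths $L_i=y_i\cdots s_i$ and $M_i=t_i\cdots z_i$ for $i\in[a]$,

\noindent with the following properties.\\
$(i)$ The subdigraphs $H'$, $Q$, $L_i-s_i$ and $M_i-t_i$ $(i\in[a])$ are pairwise disjoint.\\
$(ii)$ For each $i\in[a]$, $z_iy_i$ is an arc of $D$.\\
$(iii)$ There are distinct arcs $e_1,\ldots,e_a$ of $H'$ such that $e_i$ absorbs $(y_i,z_i)$.
\end{lemma}
\begin{proof}
Choose $S$ and $T$ by applying Fact \ref{dominating} to $D-f(V(H))$. Next we choose distinct vertices $v_1,\ldots,v_{a+1}$ and $y_i,z_i$ $(i\in[a])$ outside $f(V(H))\cup S\cup T$. Take any such vertex as $v_1$, and suppose that $v_i$ has been chosen, where $i\leq a$. At most $8a$ vertices have been used, so $v_i$ has a set $B$ of $2a+1$ unused out-neighbours. By Fact \ref{carowei} applied to $D[B]$, some $z_i\in B$ has two out-neighbours in $B$. Call them $y_i$ and $v_{i+1}$. Then
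$$v_iv_{i+1},\quad v_iy_i,\quad z_iv_{i+1},\quad z_iy_i$$
are all arcs of $D$. Thus (ii) holds, and the arc $e_i=v_iv_{i+1}$ of the path $P=v_1\cdots v_{a+1}$ absorbs $(y_i,z_i)$.

Identify each vertex of $H$ with its image under $f$, and fix an arc $uu'$ of $H$. By Theorem \ref{pippenger}, there is an $(S,T)$-superconcentrator $Q_0$ with at most $42a$ arcs and no isolated vertex. Identify its vertices outside $S\cup T$ with distinct unused vertices of $D$. The arcs of $H$ and $Q_0$ need not be arcs of $D$. Let $H^*$ be obtained from $H\cup Q_0$ by deleting $uu'$ and adding the arcs
$$uv_1,\quad v_{a+1}u',\quad y_is_i,\quad t_iz_i\qquad(i\in[a]),$$
together with their ends. Then $H^*$ has no isolated vertex, and it has at most $k+1+44a\leq46a$ arcs.

The digraph $D^*=D-\{v_2,\ldots,v_a\}$ satisfies $\alpha_1(D^*)\leq a$ and $\kappa(D^*)\geq10^{18}a-a\geq10^{16}\cdot46a$. By Lemma \ref{connecting}, the inclusion of $V(H^*)$ in $V(D^*)$ extends to an $H^*$-subdivision in $D^*$. Let $Q$ be the resulting subdivision of $Q_0$. Let $L_i$ and $M_i$ be the paths that correspond to $y_is_i$ and $t_iz_i$. The other paths, together with $P$, form an $H$-subdivision $H'$ extending $f$. Properties (i) and (iii) follow from the construction.
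\end{proof}

\subsection{Path-Covering}
The Gallai--Milgram theorem \cite{GM} covers a digraph by few paths, but it does not let us prescribe their ends. The next lemma does.
\begin{lemma}[Path-Covering Lemma]\label{covering}
Let $(S,T)$ be a dominating pair of a digraph $D=(V,A)$, with $|S|=|T|=a$. If $D$ contains an $(S,T)$-superconcentrator $Q$ as a subdigraph, then $V$ can be covered by $a$ disjoint paths from $S$ to $T$.
\end{lemma}
\begin{proof}
Order $V$ so that $S$ comes first, $T$ comes last, and every arc of $Q$ goes forward. This is possible by the definition of a superconcentrator. Let $G$ be the bipartite graph whose classes are disjoint copies of $V\setminus T$ and $V\setminus S$, where $u\in V\setminus T$ is joined to $v\in V\setminus S$ if $uv$ is a forward arc of $D$.

A perfect matching of $G$ gives each vertex outside $T$ one outgoing arc, and each vertex outside $S$ one incoming arc. These arcs go forward, so they form no cycle. Hence they form $a$ disjoint paths from $S$ to $T$ covering $V$. The classes of $G$ have equal size, so it remains to verify Hall's condition.

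Let $X\subseteq V\setminus T$, and let $Y\subseteq V\setminus S$ be its neighbourhood in $G$. Regard both as subsets of $V$, and put
$$I=X\setminus(Y\cup S)\quad\mbox{and}\quad U=Y\setminus(X\cup T).$$
Then
\begin{equation}\label{hall}
|Y|-|X|=|U|+|Y\cap T|-|I|-|X\cap S|.
\end{equation}
A forward arc inside $I$ would have its head in $Y$. So all arcs inside $I$ go backward, and $I$ is acyclic. All arcs from $I$ to $T$ and from $S$ to $I$ go forward. Thus $N^+(I)\cap T\subseteq Y$, and $N^-(I)\cap S$ is disjoint from $X$. Since $(S,T)$ is a dominating pair,
\begin{equation}\label{I}
|I|\leq|Y\cap T|\quad\mbox{and}\quad|I|\leq a-|X\cap S|.
\end{equation}

Consider a path in $Q$ from $X\cap S$ to $T\setminus Y$, and let $v$ be its first vertex outside $X$. Then $v\in Y$, so $v$ is not the last vertex of the path. No arc of $Q$ leaves a vertex of $T$, so $v\notin T$. Hence $v\in U$. As $Q$ is a superconcentrator, it follows that
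$$|U|\geq\min\{|X\cap S|,\ a-|Y\cap T|\}.$$
If $|U|\geq|X\cap S|$, then (\ref{hall}) is at least $|Y\cap T|-|I|$. If $|U|\geq a-|Y\cap T|$, then it is at least $a-|X\cap S|-|I|$. In both cases it is non-negative by (\ref{I}), and Hall's condition holds.
\end{proof}

\subsection{Completion of Theorem \ref{main2}}
Let $H$ and $D$ be as in Theorem \ref{main2}, and let $f:V(H)\rightarrow V(D)$ be injective. Apply Lemma \ref{absorbing}, and keep its notation. Let $W$ be the set of vertices of $D$ that lie in none of $H'$, $L_i-s_i$ and $M_i-t_i$ $(i\in[a])$. By Lemma \ref{absorbing}(i), $D[W]$ contains $Q$. Since $W$ avoids $f(V(H))$, the pair $(S,T)$ is a dominating pair of $D[W]$. By Lemma \ref{covering}, there are a permutation $\pi$ of $[a]$ and disjoint paths $P_1,\ldots,P_a$ covering $W$ such that $P_i$ goes from $s_i$ to $t_{\pi(i)}$.

The concatenation of $L_i$, $P_i$ and $M_{\pi(i)}$ is a path from $y_i$ to $z_{\pi(i)}$. These $a$ paths partition $V(D)\setminus V(H')$. Adding the arcs $z_iy_i$ $(i\in[a])$ turns them into disjoint cycles, each of which contains at least one added arc.

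On each of these cycles, choose one added arc $z_iy_i$ and delete it. This leaves a path from $y_i$ to $z_i$, which we insert between the ends of the arc $e_i$ of $H'$, using Lemma \ref{absorbing}(iii). Different cycles use different arcs $e_i$. The result is an $H$-subdivision that extends $f$ and covers $V(D)$. This proves Theorem \ref{main2}, and hence Theorem \ref{main1}. \qed

\section{Concluding remarks}
We have not tried to optimize the constant $10^{18}$, most of which comes from Lemmas \ref{partition} and \ref{fan}. Both the random partition and the superconcentrator lose a constant factor. The exact bound in Conjecture \ref{conj} is therefore out of reach of this proof, and the following weaker question remains.
\begin{problem}
Is $f_2(a)=(1+o(1))a$?
\end{problem}

The proof relies on a bound on $\alpha_1(D)$, rather than on $\alpha_0(D)$, in Lemma \ref{partition}, Fact \ref{dominating} and Lemma \ref{covering}. In the last of these, for instance, the set $I$ is acyclic but may contain many arcs. The Fan Lemma has no such restriction, and it may help with the following problem.
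\begin{problem}
Is there an absolute constant $C$ such that, for every digraph $H$ with $k$ arcs and no isolated vertex, every digraph $D$ with $\kappa(D)\geq C\max\{\alpha_0(D),k\}$ is Hamiltonian $H$-linked?
\end{problem}

\end{document}
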